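# Generalization error for adversarially robust margin classification with neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** This article determines, up to logarithmic factors, the adversarial Rademacher complexity of norm-bounded ReLU networks in high dimension. The inputs have norm at most $B$, an attacker moves them by at most $\rho$, and the Frobenius norms of the layers have product at most $M$. We obtain three results. First, at any fixed depth the complexity is at most $MBn^{-1/2}+M(B\rho)^{1/2}n^{-1/4}$, up to logarithms in the sample size $n$ and the number of classes. Neither the width nor the input dimension enters. Second, one hidden layer already attains this bound, so the rate $n^{-1/2}$ of unperturbed classification does not survive an attack. Third, for sup-norm attacks and $L_1$-bounded weights, the dependence on the dimension $d$ rises from $\log d$ to $d$. Rates for penalized adversarial training follow for Lipschitz multi-class margin losses, convex or not.

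## Contents

1. Introduction
2. Robust margins and norm-bounded networks
3. Ideal and restricted attacks
4. Actual generalization performance
5. Examples
6. Conclusion

Appendix A: Technical proofs

## 1. Introduction

Adversarial training (10) fits a classifier to the worst perturbation of each training input. The resulting networks often overfit much more than their ordinary counterparts (14). We ask how large a sample is needed to prevent this when only the norms of the weights are controlled.

Without perturbations, the Rademacher complexity of a network of fixed depth is of order $MB/\sqrt n$, whatever its width and input dimension (7); see (11), (16) and (17) for refinements. The adversarial problem was raised in (9) and (23), which treat linear classifiers and relaxations of the robust loss of a network. For the robust loss itself, the bounds of (2) and (21) grow polynomially with the size of the network, and that of (13) has an additional factor $\sqrt d$. The bound of (22) is logarithmic in the width and dimension. It is stated through entrywise $L_1$ norms, however, and these can exceed Frobenius norms by a factor that grows with both. To our knowledge, two questions have remained open. Does a bound on the Frobenius norms give any robust guarantee free of width and dimension? If so, does it have the unperturbed rate $n^{-1/2}$?

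We answer yes to the first question and no to the second: the correct rate is $n^{-1/4}$.

Shen and Wang (18) replace the global optimizer by the optimizer over a restricted class, and balance the resulting ideal performance against the entropy of that class. Our upper bound involves a similar trade-off for the *attacker*. An attack confined to $r$ directions, chosen according to the network, loses $M\rho/\sqrt r$ in strength, and its losses have complexity about $MB\sqrt{r/n}$. Balancing the two terms gives $n^{-1/4}$. We then treat the *learner* as in (18), through a truncated loss, shells of the penalty and a target inside the class. This avoids Fisher consistency, which convex surrogates can lack under attack (3).

The matching lower bound shows that an attacker can act as a decoder. We store error-correcting codewords in the first layer. The input selects a codeword and one bit of its message, and a successful perturbation is a locally checkable proof that this bit equals one.

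Several ingredients come from earlier work. Discretizing the perturbation set is the device of (13), and low-rank truncation of a layer appears in (7) and (11). Codes were used against empirical risk minimization in (6), and clauses were written with ReLU units in (8). The failure of robust empirical minimization for specially designed classes is due to (12). The lower bound uses the short proofs of proximity of (4) and (5).

Section 2 fixes notation. Section 3 studies restricted attacks, and Section 4 states the upper and lower bounds. Section 5 gives three examples. All proofs are in the Appendix.

## 2. Robust margins and norm-bounded networks

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $Z=(X,Y)$. Here $X\in\mathbb R^d$ has Euclidean norm $\|X\|\le B$, and $Y\in\{1,\dots,k\}$ with $k\ge2$. A network of depth $D\ge2$ is

$$f(x)=(f_1(x),\dots,f_k(x))=W_D\,\sigma(W_{D-1}\cdots\sigma(W_1x)),$$

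where $\sigma(s)=\max(s,0)$ acts on each coordinate and the widths are arbitrary. We identify $f$ with its weights and put

$$J(f)=\prod_{j=1}^D\|W_j\|_F,\qquad \mathcal F(M)=\{f:J(f)\le M\}.$$

As in (18), the generalized margin is $u(f(x),y)=(f_y(x)-f_j(x))_{j\ne y}$, and a margin loss is $V(f,z)=h(u(f(x),y))$ for $z=(x,y)$. We assume that

$$|h(u)-h(u')|\le\|u-u'\|_\infty. \tag{2.1}$$

This covers the hinge loss $[\gamma-\min_ju_j]_+$, the logistic loss $\log(1+\sum_je^{-u_j})$ and, after scaling, the $\psi$-loss. For a radius $0\le\rho\le B$, the robust loss and the robust margin are

$$V_\rho(f,z)=\max_{\|\delta\|\le\rho}V(f,(x+\delta,y)),\qquad \mu_\rho(f,z)=\min_{\|\delta\|\le\rho}\min_j u_j(f(x+\delta),y).$$

The robust generalization error is $Err_\rho(f)=P(\mu_\rho(f,Z)\le0)$.

With independent random signs $\varepsilon_i$, the adversarial Rademacher complexity is

$$R_n(h,M)=\sup_{z_1,\dots,z_n}E\sup_{f\in\mathcal F(M)}\frac1n\sum_{i=1}^n\varepsilon_iV_\rho(f,z_i).$$

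We write $R_n(M)$ when $h(u)=-\min_ju_j$. By symmetry of the signs, this is the complexity of the robust margins. Below, $c$ and $C$ are positive universal constants that may change from line to line.

## 3. Ideal and restricted attacks

The ideal attacker searches a ball of dimension $d$, but a first layer with bounded Frobenius norm responds strongly in only a few directions. For $0\le r\le d$, let the columns of the $d\times r$ matrix $Q=Q(f)$ be $r$ leading orthonormal right singular vectors of $W_1$. The restricted loss is

$$V_{\rho,r}(f,z)=\max_{v\in\mathbb R^r,\ \|v\|\le\rho}V(f,(x+Qv,y)).$$

**Lemma 1.** *For every network, $0\le V_\rho(f,z)-V_{\rho,r}(f,z)\le2\rho J(f)/\sqrt{r+1}$. The difference is zero when $r=d$.*

Let $H_r(t,n,M)$ be the logarithm of the $t$-covering number of $\{V_{\rho,r}(f,\cdot):f\in\mathcal F(M)\}$ in the maximum norm on $n$ points, maximized over the points.

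**Lemma 2.** *For $0<t\le MB$,*

$$H_r(t,n,M)\le CD(r+1)\Big(\frac{MB}t\Big)^2\log^3\frac{2nk(r+1)MB}t.$$

The subspace varies with $f$, yet Lemma 2 charges nothing for its choice. The reason is that $Q$ can be absorbed into the first layer at the cost of a factor $\sqrt2$ in norm.

Lemmas 1 and 2 are balanced when $r$ is of the order of the effective dimension

$$d_n=1+\min\big(d,\ \rho\sqrt n/B\big).$$

## 4. Actual generalization performance

**Theorem 1.** *For every loss satisfying (2.1),*

$$R_n(h,M)\le CMB\sqrt{\frac{D\,d_n}{n}}\ \log^{5/2}(2nk).$$

*In particular, for all widths and all $d$,*

$$R_n(h,M)\le C\sqrt D\,M\Big(\frac B{n^{1/2}}+\frac{(B\rho)^{1/2}}{n^{1/4}}\Big)\log^{5/2}(2nk).$$

The converse rests on the following construction.

**Lemma 3.** *There are universal constants $c_0\in(0,1/4]$, $C_1$ and $b\ge1$ with the following property. Put $K_\ell=\lceil C_1\ell\log^b(2\ell)\rceil$. Suppose that $0<\rho\le c_0B$ and that the positive integers $\ell,p$ satisfy*

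$$p\le(c_0B/\rho)^2\ell,\qquad d\ge p+K_\ell.$$

*Then there is a set of at least $p\ell/2$ points, all with label 1, that is shattered in this sense. For each subset $S$, some $f\in\mathcal F(M)$ has robust margin $0$ on $S$ and at least $cM\rho/\sqrt{K_\ell}$ on the other points.*

**Theorem 2.** *Let $0<\rho\le c_0B$, $D\ge2$ and $k\ge2$.*

*(i) If $d\ge Cn$, then $R_n(M)\ge cMB\sqrt{d_n/n}\ \log^{-b}(2n)$.*

*(ii) For every $d$, $R_n(M)\ge cM\rho\sqrt{\min(d,\sqrt n)/n}\ \log^{-b}(2n)$.*

At fixed depth, Theorem 1 is therefore sharp up to logarithms for every radius $\rho\le c_0B$ in high dimension. When $\rho/B\le c_0$ is fixed, it is sharp in every dimension, and the order is

$$MB\min\big(\sqrt{d/n},\ n^{-1/4}\big).$$

We turn to training. Let $h\ge0$ and $V_\rho^T=\min(V_\rho,T)$. The penalized adversarial cost is

$$n^{-1}\sum_{i=1}^nV_\rho(f,Z_i)+\lambda J(f). \tag{4.1}$$

**Theorem 3.** *Let $\lambda\ge CB\sqrt{Dd_n/n}\,\log^{5/2}(2nk)$, $T>0$ and $0<\eta<1$. With probability at least $1-\eta$, every network of depth $D$ satisfies*

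$$EV_\rho^T(f,Z)\le n^{-1}\sum_{i=1}^nV_\rho^T(f,Z_i)+\lambda J(f)+\frac{T\big(2+\sqrt{\log(1/\eta)/2}\big)}{\sqrt n}. \tag{4.2}$$

**Corollary 1.** *Fix a network $f_0$ and let $T\ge h(0)+4BJ(f_0)$. With $\lambda$ as in Theorem 3 and probability at least $1-2\eta$, every $\hat f$ whose cost (4.1) is at most that of $f_0$ satisfies*

$$EV_\rho^T(\hat f,Z)-EV_\rho(f_0,Z)\le\lambda J(f_0)+\frac{T\big(2+\sqrt{2\log(1/\eta)}\big)}{\sqrt n}.$$

**Remark 1:** One may take for $f_0$ a minimizer $f^V$ of the robust $V$-risk over the class, when it exists. Suppose that the conversion condition (Assumption A of (18)) holds for the robust loss and error with exponent $\alpha$. Then, for fixed $f^V$ and the smallest admissible $\lambda$, the difference $|Err_\rho(\hat f)-Err_\rho(f^V)|$ is $O_p(n^{-\alpha/4})$ up to logarithms.

## 5. Examples

### *5.1. Separable classification: Sample size for a given margin*

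**Corollary 2.** *Let $0<\gamma\le MB$. With probability at least $1-\eta$, every $f\in\mathcal F(M)$ with robust margin at least $\gamma$ on the whole sample satisfies*

$$Err_\rho(f)\le\frac Cn\Big\{D\frac{M^2B^2}{\gamma^2}\Big(1+\frac{M^2\rho^2}{\gamma^2}\Big)\log^3\frac{2nkMB}\gamma+\log\frac2\eta\Big\}.$$

The attack thus multiplies the familiar sample size $M^2B^2/\gamma^2$ by $1+M^2\rho^2/\gamma^2$. The next example shows that this factor is needed.

### *5.2. Hinge loss: Ideal and actual performances*

**Corollary 3.** *Let $d\ge Cn$ and $c_0B/\sqrt n\le\rho\le c_0B$. Put*

$$\gamma=cM(B\rho)^{1/2}n^{-1/4}\log^{-b}(2n),\qquad h(u)=[\gamma-\min_ju_j]_+.$$

*There is a distribution for which the minimum of $EV_\rho(f,Z)$ over $\mathcal F(M)$ is zero and the following holds. For every sample of size $n$, some $\hat f\in\mathcal F(M)$ has zero empirical robust loss, while*

$$EV_\rho(\hat f,Z)\ge\gamma/2,\qquad Err_\rho(\hat f)\ge1/2.$$

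Here $n$ equals $M^4B^2\rho^2/\gamma^4$ up to logarithms, which matches Corollary 2. Taking $T=\gamma$ also shows that, for large $n$, inequality (4.2) fails when $\lambda<\gamma/(4M)$. So the exponent of $n$ in Theorem 3 cannot be improved.

### *5.3. Sup-norm attacks: Polynomial dependence on the dimension*

Let $k=2$, $\|X\|_\infty\le B$ and $\|\delta\|_\infty\le\rho$. Replace each Frobenius norm in $J$ by the largest $L_1$ norm of a row, and call the resulting complexity $R_n^\infty(M)$.

Without an attack, this is $O(MB\sqrt{(D+\log d)/n})$ by (7). Linear classifiers with bounded $L_1$ norm keep a logarithmic dependence on $d$ under attack (23). A single hidden layer destroys it.

**Theorem 4.** *For $0<\rho\le B/2$ and $D\ge2$,*

$$\frac{cM\rho}{\log^b(2n)}\min\Big(1,\sqrt{\frac dn}\Big)\le R_n^\infty(M)\le CMB\sqrt{\frac{(D+\log d)\,d}n}\,\log^{5/2}(2nd).$$

For fixed $D$, $M$, $B$ and $\rho$, uniform convergence therefore needs about $d$ observations, against about $\log d$ without an attack.

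## 6. Conclusion

Bounded Frobenius norms control robust generalization independently of width and dimension. They do so at the rate $n^{-1/4}$, which one hidden layer already attains. For sup-norm attacks, bounded $L_1$ norms do not prevent a polynomial dependence on the dimension.

We have not determined the powers of the logarithms or the dependence on depth. The bounds also do not match when $\rho/B$ and $d$ are both small. Finally, our lower bounds concern uniform convergence and the worst empirical minimizer. They do not exclude a faster rate for a particular training procedure.

## Appendix A: Technical proofs

A class *$t$-shatters* points $\omega_1,\dots,\omega_\nu$ if there are levels $s_i$ such that, for each subset of indices, some member is at least $s_i+t$ on the subset and at most $s_i$ off it. The largest such $\nu$ is denoted by $\mathrm{fat}_t$.

Besides standard empirical process inequalities, we use four published results.

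**(F1)** ((7), Theorems 1 and 2.) Consider scalar ReLU networks of depth $D$ and arbitrary widths. If the layers have Frobenius norms at most $M_1,\dots,M_D$, with product $M$, then

$$E\sup_f\sum_{i=1}^n\varepsilon_if(x_i)\le M\big(\sqrt{2D\log2}+1\big)\Big(\sum_i\|x_i\|^2\Big)^{1/2}.$$

If the $M_j$ instead bound the $L_1$ norms of the rows, and $\|x_i\|_\infty\le B$, the left side is at most $2MB\sqrt{n(D+1+\log d)}$.

**(F2)** ((15), Theorem 4.4.) Let $\mathcal G$ consist of functions bounded by 1 on a set of $N$ points, and let $0<a,t<1/2$. The logarithm of its $t$-covering number in the maximum norm is at most $C\,\mathrm{fat}_{cat}(\mathcal G)\log^{1+a}(2N/t)$.

**(F3)** (19) There is a constant $\kappa\ge1$ such that, for each $\ell$, there is a code $\mathsf E:\{\pm1\}^\ell\to\{\pm1\}^m$ with $\ell\le m\le\kappa\ell$. It is computed by a Boolean circuit of size at most $\kappa\ell$, and distinct codewords differ in at least $m/\kappa$ places. By prefixing the message, we may assume that each codeword begins with its message.

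**(F4)** ((5), Section 9, building on (4).) There are constants $q\ge2$, $c_1>0$ and $b\ge1$ such that the following holds for every Boolean circuit of size $s$, counting its inputs. There is a list of clauses, each a disjunction of $q$ literals, in the input variables and at most $Cs\log^b(2s)$ auxiliary variables, with two properties:

- Every accepted input extends to an assignment satisfying all clauses.
- If an input differs from every accepted input in at least a fraction $\tau$ of its places, every extension violates at least a fraction $c_1\tau$ of the clauses.

In (5) the constraints are tests on boundedly many symbols from a fixed alphabet. Writing the symbols in bits turns each test into boundedly many clauses, which gives the form above.

By positive homogeneity of $\sigma$, a network in $\mathcal F(M)$ can be rescaled so that $\|W_1\|_F\le J(f)$ and $\|W_j\|_F\le1$ for $j\ge2$. We do so throughout. The map from $W_1x$ to $f(x)$ is then 1-Lipschitz. By (2.1), changing every output by at most $s$ changes $V$ by at most $2s$.

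**Proof of Lemma 1:** The lower bound is immediate. If $\|\delta\|\le\rho$, then $v=Q^T\delta$ has $\|v\|\le\rho$. The $(r+1)$st singular value of $W_1$ is at most $\|W_1\|_F/\sqrt{r+1}$, so

$$\|f(x+\delta)-f(x+Qv)\|\le\|W_1(I-QQ^T)\delta\|\le\rho J(f)/\sqrt{r+1}.$$

When $r=d$, we have $QQ^T=I$. □

**Proof of Lemma 2:** Rescale the inputs and the first layer, and replace $h$ by $h(MB\,\cdot)/(MB)$. This reduces the problem to $M=B=1$ and $\rho\le1$.

Put $s=t/4$. Let $U$ be an $s$-net of the ball of radius $\rho$ in $\mathbb R^r$, with $|U|\le(3/s)^r$. Restricting $v$ to $U$ changes $V_{\rho,r}$ by at most $2s$.

The map $g(x,v)=f(x+Qv)$ is a network on $\mathbb R^{d+r}$. Its first layer $[W_1,\,W_1Q]$ has Frobenius norm at most $\sqrt2$, and its other layers have norm at most 1. Let $\mathcal G$ consist of *all* networks with these norm bounds, viewed as functions $(x,v,j)\mapsto g_j(x,v)$ on

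$$\Omega=\{x_1,\dots,x_n\}\times U\times\{1,\dots,k\}.$$

The set $\Omega$ does not depend on $f$. Since $\|(x,v)\|\le\sqrt2$, the functions are bounded by 2. If $g'$ is within $s$ of $g$ on $\Omega$, then $\max_{v\in U}h(u(g'(x_i,v),y_i))$ is within $4s=t$ of $V_{\rho,r}(f,z_i)$ for each $i$. It therefore suffices to cover $\mathcal G$ at radius $s$.

We first bound the shattering dimension. Take $\nu$ points of $\Omega$, and let $I_j$ index those with last coordinate $j$. Let $S_j\ge0$ be the supremum of the Rademacher sum over $I_j$ among scalar networks with the same norm bounds. By (F1), $ES_j\le5\sqrt{D|I_j|}$. By bounded differences, $Var(S_j)\le4|I_j|$. The squared norms of the rows of the last layer sum to at most 1, so the Cauchy–Schwarz inequality gives

$$E\sup_{g\in\mathcal G}\sum_{i=1}^\nu\varepsilon_ig(\omega_i)\le\Big(\sum_jES_j^2\Big)^{1/2}\le6\sqrt{D\nu}.$$

If the points are $t'$-shattered, the left side is at least $\nu t'/2$. Hence $\mathrm{fat}_{t'}(\mathcal G)\le144D/t'^2$ for all $t'>0$.

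Put $L=\log(4|\Omega|/s)$, which exceeds 3. Apply (F2) to $\mathcal G/2$ at radius $s/2$ with $a=1/(2\log L)$. Since $L^a=\sqrt e$, the logarithm of the covering number is at most $CDs^{-2}L\log^2L$. Finally,

$$L\le C(r+1)\log(2nk/t),\qquad \log L\le C\log(2nk(r+1)/t).$$

This gives the stated bound. □

**Proof of Theorem 1:** Take $r=\min(d,\lfloor\rho\sqrt n/B\rfloor)$, so that $r+1\le d_n$ and $r\le\sqrt n$.

If $r=d$, then $V_\rho=V_{\rho,r}$. Otherwise $r+1\ge\rho\sqrt n/B$, and Lemma 1 gives

$$|V_\rho-V_{\rho,r}|\le\frac{2M\rho}{\sqrt{r+1}}\le2MB\sqrt{\frac{r+1}n}.$$

The functions $V_{\rho,r}-h(0)$ are bounded by $4MB$. By Dudley's entropy integral and Lemma 2, their Rademacher complexity is at most

$$\frac{4MB}n+\frac{12}{\sqrt n}\int_{MB/n}^{4MB}H_r^{1/2}(t,n,M)\,dt\le CMB\sqrt{\frac{D(r+1)}n}\log^{5/2}(2nk).$$

For $t>MB$ we used monotonicity of $H_r$ in $t$. Adding the two bounds proves the theorem. □

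**Proof of Lemma 3:** The construction has five steps.

*Step 1: A locally testable property.* Use (F3) for messages of length $\ell$, with code length $m$. Use it again for messages of length $m+\ell$, with code length $m'$. Then $m\le m'\le2\kappa m$.

Write $\odot$ for the coordinatewise product. Let $\mathcal L\subset\{\pm1\}^{m+m'}$ consist of the words

$$\big(\xi\odot\mathsf E(\beta),\ \mathsf E(\xi,v)\big),\qquad \xi\in\{\pm1\}^m,\quad \beta,v\in\{\pm1\}^\ell,$$

for which $\beta_i=v_i=1$ for some $i$. A circuit of size $O(\ell)$ recognizes $\mathcal L$. It reads $\xi$, $v$ and then $\beta$ from the prefixes, encodes them again, compares the results with the input, and checks the last condition.

Apply (F4) to this circuit, and let $K'\ge1$ be the number of auxiliary variables. Choose $C_1$ so that $K_\ell\ge4(1+m'+K')$.

Let $v^i$ equal $1$ in place $i$ and $-1$ elsewhere, and put

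$$w(\beta,\xi,i)=\big(\xi\odot\mathsf E(\beta),\ \mathsf E(\xi,v^i)\big).$$

If $\beta_i=1$, this word belongs to $\mathcal L$. If $\beta_i=-1$, it differs from every word of $\mathcal L$ in at least $m/\kappa$ places. Indeed, either the second blocks are distinct codewords, or $\xi$ and $v$ agree and the first blocks come from distinct messages.

*Step 2: Points and linear forms.* Fix masks $\xi_1,\dots,\xi_p\in\{\pm1\}^m$, to be chosen in Step 5. Split an input as

$$x=(x^0,x^1,x^2,x^3)\in\mathbb R\times\mathbb R^p\times\mathbb R^{m'}\times\mathbb R^{K'},$$

ignoring any remaining coordinates. With $e_j$ the $j$th unit vector, define

$$x_{ji}=\frac B2\Big(1,\ e_j,\ \frac{\mathsf E(\xi_j,v^i)}{\sqrt{m'}},\ 0\Big),\qquad j\le p,\quad i\le\ell.$$

These points are distinct and have norm less than $B$.

Given messages $\beta_1,\dots,\beta_p\in\{\pm1\}^\ell$, let $A$ be the $m\times p$ matrix with columns $\xi_j\odot\mathsf E(\beta_j)$. Define the linear forms

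$$\theta(x)=\frac{2x^0}B,\qquad \zeta(x)=\Big(\frac2BAx^1,\ \frac{2\sqrt{m'}}Bx^2,\ \frac{\sqrt{K'}}\rho x^3\Big).$$

The coordinates of $\zeta$ correspond to the variables of the clauses, and

$$\theta(x_{ji})=1,\qquad \zeta(x_{ji})=\big(w(\beta_j,\xi_j,i),\ 0\big).$$

Since $2\sqrt p/B\le2c_0\sqrt\ell/\rho$, the form $\theta$ and each coordinate of $\zeta$ have Euclidean norm at most $\Lambda=\sqrt{K_\ell}/\rho$. Within distance $\rho$ of any $x_{ji}$, we have $\theta\ge1/2$.

*Step 3: The network.* Consider a clause with literals $\chi_1,\dots,\chi_q$. Each $\chi_l$ is a coordinate of $\zeta$ or its negative, and the value $+1$ means true. Put

$$\Pi=\sigma\Big((2-q)\theta-\sum_{l=1}^q\chi_l\Big)+\sum_{l=1}^q\Big(|\chi_l-\theta|+|\chi_l+\theta|-|\chi_l|-\sigma(\theta)\Big).$$

For $\theta\ge0$, the $l$th summand on the right equals $\big||\chi_l|-\theta\big|$. Round each coordinate of $\zeta$ to its sign, with $\mathrm{sign}(0)=1$. For $\theta\ge0$ we have:

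- $\Pi\ge0$.
- $\Pi=0$ if $\theta=1$ and $\zeta$ is a sign vector satisfying the clause, because then $\sum_l\chi_l\ge2-q$.
- $\Pi\ge2\theta$ if the rounded vector violates the clause. In that case $\big||\chi_l|-\theta\big|=|\chi_l+\theta|$ for all $l$, and the first term is at least $2\theta-\sum_l|\chi_l+\theta|$.

Let $g$ be the average of $\Pi$ over the clauses. Using $|s|=\sigma(s)+\sigma(-s)$, we can write

$$g(x)=\sum_la_l\,\sigma(\langle w_l,x\rangle),\qquad \sum_l|a_l|\,\|w_l\|\le13q\Lambda.$$

Rescale the units so that $|a_l|=\|w_l\|$. The two Frobenius norms then have product at most $13q\Lambda$.

Put $f_1=Mg/(13q\Lambda)$ and $f_2=\dots=f_k=0$. For $D>2$, pass $f_1$ through a chain of single units with weight 1. This does not change it near the points $x_{ji}$, where $g\ge0$. Thus $f\in\mathcal F(M)$, and its robust margin at $(x_{ji},1)$ is $\min_{\|\delta\|\le\rho}f_1(x_{ji}+\delta)$.

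*Step 4: The robust margin.* Suppose first that $\beta_{ji}=1$. Let $\pi\in\{\pm1\}^{K'}$ extend $w(\beta_j,\xi_j,i)$ to an assignment satisfying all clauses. The perturbation $\delta=(0,0,0,\rho\pi/\sqrt{K'})$ has norm $\rho$ and gives $g=0$. The robust margin is therefore zero.

Suppose next that $\beta_{ji}=-1$ and that, for a universal constant $C_2$,

$$\|A\|_{op}\le C_2(\sqrt m+\sqrt p). \tag{A.1}$$

Let $\|\delta\|\le\rho$. A coordinate in the first two blocks of $\zeta$ must move by at least 1 to change sign. Since $\rho\le c_0B$ and $p\rho^2/B^2\le c_0^2m$, the number of sign changes in these blocks is at most

$$\frac{4\rho^2}{B^2}\big(\|A\|_{op}^2+m'\big)\le c_0^2(16C_2^2+8\kappa)\,m.$$

Choose $c_0$ so that this is at most $m/(2\kappa)$. The rounded first two blocks then differ from every word of $\mathcal L$ in at least $m/(2\kappa)$ of their $m+m'\le3\kappa m$ places.

By (F4), the rounded vector violates at least a fraction $c_2=c_1/(6\kappa^2)$ of the clauses, whatever its third block. Hence $g(x_{ji}+\delta)\ge2\theta c_2\ge c_2$. The robust margin is at least $c_2M\rho/(13q\sqrt{K_\ell})$.

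*Step 5: The masks.* Draw the masks independently and uniformly. For any fixed messages, $A$ then has independent random signs as entries. For a suitable $C_2$, (A.1) holds with probability at least $3/4$ ((20), Theorem 4.4.5).

By averaging, there is one choice of masks for which (A.1) holds for at least three quarters of the arrays $(\beta_{ji})\in\{\pm1\}^{p\ell}$. These arrays number more than $2^{p\ell-1}$. By the Sauer–Shelah lemma, they realize every sign pattern on some set of at least $p\ell/2$ index pairs. Step 4 shows that the corresponding points have the required property. □

**Proof of Theorem 2:** Suppose that $N\le n$ points are shattered as in Lemma 3, with margins $0$ and at least $\gamma$. Form a sample of size $n$ in which each point occurs at least $n/(2N)$ times. Let $S_j$ be the sum of the signs attached to point $j$, and choose the larger margin exactly when $S_j>0$. Khintchine's inequality gives

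$$R_n(M)\ge\frac\gamma n\sum_{j=1}^NE[S_j]_+\ge\frac\gamma4\sqrt{\frac Nn}. \tag{A.2}$$

The single point $Be_1$ is shattered with $\gamma=MB/2$, by $f_1=0$ and $f_1(x)=M\sigma(\langle e_1,x\rangle)$. So in every dimension,

$$R_n(M)\ge MB/(8\sqrt n). \tag{A.3}$$

For (i), put $\tau=\rho\sqrt n/(c_0B)\le\sqrt n$. If $\tau<1$, then $d_n\le2$ and (A.3) suffices. Otherwise take

$$\ell=\lceil3\tau\rceil\le4\tau,\qquad p=\lfloor n\ell/\tau^2\rfloor\ge n\ell/(2\tau^2).$$

Then $p\ell/2\ge2n$, $p\le4n$ and $K_\ell\le C\tau\log^b(2n)\le Cn$. Lemma 3 applies and yields $2n$ shattered points with

$$\gamma\ge cM(B\rho)^{1/2}n^{-1/4}\log^{-b}(2n). \tag{A.4}$$

Since $d_n\le2\tau$, applying (A.2) to $n$ of these points proves (i).

For (ii), let $\ell$ be the largest positive integer with $\ell\le\sqrt n$ and $\ell+K_\ell\le d$. If there is none, $d$ is bounded by a constant and (A.3) suffices. Otherwise, maximality gives

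$$\ell\ge c\min(d,\sqrt n)\log^{-b}(2n).$$

Apply Lemma 3 with $p=\ell$, and then (A.2) with $N=\lceil\ell^2/2\rceil\le n$. This gives $R_n(M)\ge cM\rho\,\ell/\sqrt{nK_\ell}$, which proves (ii). □

**Proof of Theorem 3 and Corollary 1:** The function $\min(h,T)$ satisfies (2.1), and its robust loss is $V_\rho^T$. Write $P$ and $P_n$ for the population and sample means. By symmetrization and Theorem 1, if the constant in $\lambda$ is large enough, then for every $s>0$,

$$E\sup_{J(f)\le s}(P-P_n)V_\rho^T(f,\cdot)\le\lambda s/4.$$

Let $s_j=2^{j+2}T/(\lambda\sqrt n)$ for $j\ge0$. The truncated loss lies in $[0,T]$ however large $J(f)$ is. By McDiarmid's inequality, with probability at least $1-2^{-j-1}\eta$,

$$\sup_{J(f)\le s_j}(P-P_n)V_\rho^T\le\frac{\lambda s_j}4+T\sqrt{\frac{j+1+\log(1/\eta)}{2n}}\le\frac{\lambda s_j}2+T\sqrt{\frac{\log(1/\eta)}{2n}}.$$

These events hold together with probability at least $1-\eta$. If $s_{j-1}<J(f)\le s_j$ for some $j\ge1$, then $\lambda s_j/2<\lambda J(f)$. If $J(f)\le s_0$, use $\lambda s_0/2=2T/\sqrt n$. This proves (4.2).

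For the corollary, note that $0\le V_\rho(f_0,Z)\le T$ and

$$P_nV_\rho^T(\hat f,\cdot)+\lambda J(\hat f)\le P_nV_\rho(f_0,\cdot)+\lambda J(f_0).$$

Combine this with (4.2) and Hoeffding's inequality for $V_\rho(f_0,Z)$. □

**Proof of Corollary 2:** Take $h(u)=-\min_ju_j$ and $r=\min(d,\lfloor(12M\rho/\gamma)^2\rfloor)$. By Lemma 1, restricting the attack changes the robust margin by at most $\gamma/6$. On any $2n$ points, the robust margins therefore have a $\gamma/3$-cover of logarithmic size at most $H=H_r(\gamma/6,2n,M)$.

We use the standard double-sample argument ((1), Chapter 10). For $\epsilon\ge8/n$, the probability that some $f$ has all sample margins at least $\gamma$ and $Err_\rho(f)>\epsilon$ is at most $2e^H2^{-n\epsilon/2}$. Solving for $\epsilon$ and applying Lemma 2 gives the claim. □

**Proof of Corollary 3:** Use the uniform distribution on the $2n$ points in (A.4). The choice $S=\emptyset$ gives a network with zero robust loss.

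Given a sample, let $S$ be the set of points not observed, so that $|S|\ge n$. The corresponding network has margin at least $\gamma$ on the sample and margin $0$ on $S$. Its robust loss on $S$ is $\gamma$, and every point of $S$ is a robust error. □

**Proof of Theorem 4:** For the upper bound, normalize $M=B=1$. The networks are then 1-Lipschitz in the maximum norm. Let $U$ be an $s$-net of $[-\rho,\rho]^d$ in that norm, with $|U|\le(3/s)^d$.

Repeat the proof of Lemma 2 on the set of pairs $(x_i+v,j)$ with $v\in U$ and $j\in\{1,2\}$. The second part of (F1), applied to each of the two outputs, gives $\mathrm{fat}_t\le C(D+\log d)/t^2$. By (F2), the entropy of the robust margins at radius $t\le1$ is at most

$$C(D+\log d)\,d\,t^{-2}\log^3(2nd/t).$$

Dudley's integral, started at $1/n$, gives the upper bound.

For the lower bound, repeat the proof of Lemma 3 with $p=1$ and any mask $\xi$. Use the points and forms

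$$x_i=B\big(1,\ 1,\ \mathsf E(\xi,v^i),\ 0\big),\qquad \theta=\frac{x^0}B,\qquad \zeta=\Big(\frac{Ax^1}B,\ \frac{x^2}B,\ \frac{x^3}\rho\Big).$$

Each form has $L_1$ norm at most $1/\rho$. Hence $g=\sum_la_l\sigma(\langle w_l,x\rangle)$ can be written with $\|w_l\|_1\le1$ and $\sum_l|a_l|\le13q/\rho$.

A perturbation with $\|\delta\|_\infty\le\rho\le B/2$ keeps $\theta\ge1/2$ and changes no sign in the first two blocks of $\zeta$. The perturbation $(0,0,0,\rho\pi)$ is admissible. So, whenever $d\ge1+K_\ell$, all $\ell$ points are shattered with $\gamma=cM\rho$.

Take the largest such $\ell\le n$. It satisfies $\ell\ge c\min(n,d)\log^{-b}(2n)$, and the argument for (A.2) gives the lower bound. If no such $\ell$ exists, $d$ is bounded and the argument for (A.3) applies. □
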